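\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}[1]{\,{\rm e}^{#1}\,}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\caC}{{\mathcal C}}
\newcommand{\bg}{{\boldsymbol g}}

\begin{document}

\title{Cluster expansions without integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small
{\bf Abstract.}
Every polydisc of convergence for the cluster expansion of a gas with $|1+\zeta|\le1$ is shown to survive the insertion of a many-body weight with the Lee--Yang property. As a consequence, a neutral pair interaction need not be integrable. It is enough that it be bounded as a quadratic form, by $b$ per particle, and it then enters the Koteck\'y--Preiss criterion only through a factor $(1+4b)\e b$ in the activity. This factor is optimal for every $b$, and for real interactions on a lattice the form bound is necessary. Stable interactions and correlation functions are also treated.

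\vspace{1mm}\noindent
{\footnotesize {\it Math.\ Subj.\ Class.:} 82B05, 82B10, 82B21.}
}
\end{quote}

\section{Introduction}

A cluster expansion writes the logarithm of a partition function as a series that converges uniformly in the size of the system. Koteck\'y and Preiss \cite{KP} gave a criterion for discrete polymers. Ueltschi \cite{U} extended it to arbitrary measure spaces and to complex Mayer functions $\zeta$ with $|1+\zeta|\le1$. Larger domains were then obtained by Fern\'andez and Procacci \cite{FP}, and necessary and sufficient conditions are known for repulsive interactions \cite{SS,JK}. Stable interactions are covered by \cite{PU,PY,U2}. All these criteria estimate the absolute value of the Mayer function. They give nothing in a large system when this function is not integrable.

Non-integrable interactions have been studied model by model. The main example is the dipole gas, treated with the renormalization group in \cite{GK,BY,Dim} and with Brascamp--Lieb type inequalities in \cite{CD}. Its Mayer coefficients in two dimensions were bounded one at a time in \cite{PPNM}.

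We remove the integrability assumption from the theorem of \cite{U} for interactions that are neutral, that is, odd under a symmetry of the activity. No pointwise decay, smoothness or translation invariance is assumed. Theorem \ref{thmLY} is a general principle for many-body weights, and Theorem \ref{thmneutral} is the resulting criterion. It can be combined with any criterion for the short-range part. Theorem \ref{thmstable} extends the criterion of \cite{PY,U2} in the same way. The absolute values now stand outside the cluster integrals, which is unavoidable.

Section \ref{seccorr} deals with correlations. Section \ref{secopt} shows that the constant in Theorem \ref{thmneutral} is exact, and that neither the form bound nor neutrality can be dropped. Examples are given in Section \ref{secill}.

\section{Cluster expansions}

Let $\mu$ be a complex measure on a measurable space $\bbA$ of polymers, with $|\mu|(\bbA)<\infty$. All functions are measurable, and all functions of several polymers are symmetric. Let $\zeta$ be a complex function on $\bbA\times\bbA$. Except in Theorem \ref{thmstable}, we assume that $|1+\zeta|\le1$. We write $\zeta_{ij}$ for $\zeta(A_i,A_j)$, and likewise for other kernels. Two polymers are {\it compatible} if $\zeta(A,A')\neq-1$, and a finite sequence is {\it admissible} if its entries are pairwise compatible. The open unit disc is $\bbD$.

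A {\it weight} $W$ is a complex function on finite sequences of polymers, including the empty one. For a bounded function $g$ on $\bbA$ we set
\[
Z(g;W)=\sum_{n\ge0}\frac1{n!}\int\prod_{i=1}^n g(A_i)\,\dd\mu(A_i)\prod_{i<j}(1+\zeta_{ij})\;W(A_1,\dots,A_n).
\]
We also write $Z(g)=Z(g;1)$, $\|g\|=\sup|g|$, and $g^A=(1+\zeta(A,\cdot))g$.

The criterion of \cite{U} asks for a function $a:\bbA\to[0,\infty)$ such that
\begin{equation}\label{KP}
\int\dd|\mu|(A')\,|\zeta(A,A')|\e{a(A')}\le a(A)\ \text{ for all }A,\qquad \int\dd|\mu|\e a<\infty.
\end{equation}
We use the following consequence of Theorem 1 of \cite{U}, and of the first inequality in its proof: under \eqref{KP},
\begin{equation}\label{old}
Z(g)\ne0\quad\text{and}\quad|Z(g^A)|\le\e{a(A)}|Z(g)|\qquad\text{if }\|g\|\le1.
\end{equation}

We call $W$ a {\it Lee--Yang weight} if, for every admissible $(A_1,\dots,A_n)$ with $n\ge0$,
\begin{equation}\label{LY}
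\sum_{S\subset\{1,\dots,n\}}W\bigl((A_i)_{i\in S}\bigr)\prod_{i\in S}t_i\neq0\qquad\text{for all }t\in\bbD^n.
\end{equation}
Taking all $t_i$ equal and considering the product of the roots, we see that $|W|\le|W(\emptyset)|$ on admissible sequences. Hence $Z(g;W)$ converges absolutely.

\begin{theorem}[Lee--Yang weights]\label{thmLY}
Let $W$ be a Lee--Yang weight.
\begin{itemize}
\item[(a)] If $Z(g)\neq0$ whenever $\|g\|<1$, then $Z(g;W)\ne0$ whenever $\|g\|<1$.
\item[(b)] If \eqref{KP} holds, then for $\|g\|\le1$ and $A\in\bbA$,
\[
|Z(g;W)|\ge|W(\emptyset)|\exp\Bigl\{-\int\dd|\mu|\e a\Bigr\},\qquad|Z(g^A;W)|\le\e{a(A)}|Z(g;W)|.
\]
\end{itemize}
\end{theorem}

For hard-core polymers, that is, $\zeta\in\{0,-1\}$ and $\zeta(A,A)=-1$, no other weight satisfies (a) for every $\mu$. Indeed, suppose that $\mu$ is carried by an admissible sequence. Then $Z(g)$ has the form $\prod_i(1+t_i)$, and $Z(g;W)$ is the polynomial in \eqref{LY}.

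We turn to pair interactions. Let $A\mapsto\bar A$ be an involution of $\bbA$ that preserves $\mu$, such as the reversal of a charge or a spin. A kernel $J$ is {\it neutral} if $J(\bar A,A')=-J(A,A')$. For a complex neutral kernel $J$, the partition function is
\begin{equation}\label{Xi}
\Xi(z)=\sum_{n\ge0}\frac{z^n}{n!}\int\dd\mu(A_1)\dots\dd\mu(A_n)\prod_{i<j}(1+\zeta_{ij})\exp\Bigl\{\frac12\sum_{i,j=1}^nJ_{ij}\Bigr\}.
\end{equation}
With $\caC_n$ the set of connected graphs on $\{1,\dots,n\}$, let
\[
\varphi(A_1,\dots,A_n)=\frac1{n!}\prod_i\e{J_{ii}/2}\sum_{G\in\caC_n}\prod_{ij\in G}\bigl((1+\zeta_{ij})\e{J_{ij}}-1\bigr).
\]
The cluster expansion is the identity of formal power series
\begin{equation}\label{series}
\Xi(z)=\exp\sum_{n\ge1}c_nz^n,\qquad c_n=\int\dd\mu(A_1)\dots\dd\mu(A_n)\,\varphi(A_1,\dots,A_n).
\end{equation}

\begin{theorem}[Cluster expansion]\label{thmneutral}
Assume that $\zeta(\bar A,A')=\zeta(A,A')$. Assume also that there is a function $b\ge0$ such that
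\begin{equation}\label{form}
\Bigl|\frac12\sum_{i,j=1}^nJ(A_i,A_j)s_is_j\Bigr|\le\sum_{i=1}^nb(A_i)|s_i|^2
\end{equation}
for all admissible sequences and all $s\in\bbC^n$. Let
\[
\gamma(A)=\bigl(1+4b(A)\bigr)\e{b(A)},
\]
and suppose that $\int\gamma\,\dd|\mu|<\infty$.
\begin{itemize}
\item[(a)] Suppose that the function $Z(g)$ of the measure $\gamma\mu$ has no zero with $\|g\|<1$. Then \eqref{series} holds for $|z|<1$, and $|c_n|\le2\int\dd|\mu|\e b$ for all $n$.
\item[(b)] This is the case if some $a:\bbA\to[0,\infty)$ satisfies $\int\dd|\mu|\,\gamma\e a<\infty$ and
\begin{equation}\label{KPnew}
\int\dd|\mu|(A')\,|\zeta(A,A')|\,\gamma(A')\e{a(A')}\le a(A)\qquad\text{for all }A.
\end{equation}
Then moreover $\sum_n|c_n|<\infty$, and \eqref{series} holds for $|z|\le1$.
\end{itemize}
\end{theorem}

The kernel $J$ does not appear in \eqref{KPnew}. With the trivial involution and $J=b=0$, the condition is \eqref{KP}.

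In practice \eqref{form} relies on a hard core. The next theorem needs none, and it does not assume that $|1+\zeta|\le1$.

\begin{theorem}[Stable interactions]\label{thmstable}
Assume that $\zeta(\bar A,\bar A')=\zeta(A,A')$. Let $K$ be a real neutral kernel and $B\ge0$ a function such that, for all sequences and all $s\in\bbC^n$,
\begin{equation}\label{stab}
\Bigl|\sum_{i,j}J_{ij}s_is_j\Bigr|\le\sum_{i,j}K_{ij}s_i^*s_j,\qquad
\prod_{i<j}|1+\zeta_{ij}|\,\e{\frac12\sum_{i,j}K_{ij}}\le\e{\sum_iB(A_i)}.
\end{equation}
Set $\hat\zeta=2$ where $K\ne0$, and $\hat\zeta=|\zeta|/\max(1,|1+\zeta|)$ elsewhere. Set
\[
\dd\hat\mu(A)=\bigl(1+\sqrt{2K(A,A)}\bigr)^2\e{B(A)}\dd|\mu|(A).
\]
If \eqref{KP} holds for $\hat\mu$ and $\hat\zeta$, then $\sum_n|c_n|<\infty$, $|c_n|\le2\int\dd|\mu|\e B$, and \eqref{series} holds for $|z|\le1$.
\end{theorem}

For $J=K=0$ this is the condition that results from the tree-graph bound of \cite{PY,U2}.

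The three proofs occupy the remainder of this section. The first is related to Asano's contraction \cite{Asa}, and to the fact that Schur products preserve multi-affine polynomials without zeros in a polydisc \cite{Hin}. Here, however, $W$ is controlled only on one admissible sequence at a time.

\begin{proof}[Proof of Theorem \ref{thmLY}]
For $A\in\bbA$ let $W^A(A_1,\dots,A_n)=W(A_1,\dots,A_n,A)$. Let $1_A$ be the indicator that all entries of a sequence are compatible with $A$. By \eqref{LY},
\begin{equation}\label{pin}
(W+tW^A)1_A\ \text{ is a Lee--Yang weight for every }t\in\bbD.
\end{equation}

(a) Fix $0<\theta<1$. We give the polymers distinct labels in $\{1,\dots,N\}$, and we switch on the weight one label at a time. For $\bg=(g_1,\dots,g_N)$ with $\|g_\ell\|\le\theta$, and for $0\le k\le N$, let
\[
Y_k(\bg;W)=\sum_{I\subset\{1,\dots,N\}}N^{-|I|}\int\prod_{\ell\in I}g_\ell(A_\ell)\,\dd\mu(A_\ell)\prod_{\substack{\ell,\ell'\in I\\ \ell<\ell'}}(1+\zeta_{\ell\ell'})\;W\bigl((A_\ell)_{\ell\in I,\,\ell\le k}\bigr).
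\]
We claim that for $N$ large, $Y_k(\bg;W)\ne0$ for all $k$, all such $\bg$, and all Lee--Yang weights.

Consider $k=0$. Put $m=|\mu|(\bbA)$ and $h=\frac1N\sum_\ell g_\ell$. The terms of $Z(h)$ with distinct labels add up to $Y_0(\bg;1)$. A fraction at most $\binom n2/N$ of the $n$-tuples of labels has a repetition, so
\[
|Y_0(\bg;1)-Z(h)|\le m^2\e m/2N.
\]
The function $z\mapsto m-\log|Z(zh/\theta)|$ is harmonic and nonnegative on $\bbD$. Harnack's inequality gives $|Z(h)|\ge\e{-2m/(1-\theta)}$. Hence $Y_0(\bg;W)=W(\emptyset)Y_0(\bg;1)\neq0$ as soon as $N$ exceeds a number that depends only on $m$ and $\theta$.

Assume the claim for $k-1$. Let $\bg^0$ be $\bg$ with $g_k$ replaced by $0$, and let $\bg^A=(1+\zeta(A,\cdot))\bg^0$. Separating the terms with $k\in I$, we have
\begin{align}
Y_{k-1}(\bg;W)&=Y_{k-1}(\bg^0;W)+\frac1N\int\dd\mu(A)\,g_k(A)\,Y_{k-1}(\bg^A;W),\label{rec1}\\
Y_k(\bg;W)&=Y_{k-1}(\bg^0;W)+\frac1N\int\dd\mu(A)\,g_k(A)\,Y_{k-1}(\bg^A;W^A).\label{rec2}
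\end{align}
No choice of $g_k$ with $\|g_k\|\le\theta$ makes \eqref{rec1} vanish. Therefore
\[
\frac\theta N\int\dd|\mu|(A)\,|Y_{k-1}(\bg^A;W)|<|Y_{k-1}(\bg^0;W)|.
\]
Next, $\bg^A$ vanishes on the polymers that are incompatible with $A$. By \eqref{pin} and the induction hypothesis, $Y_{k-1}(\bg^A;W)+tY_{k-1}(\bg^A;W^A)\ne0$ for all $t\in\bbD$. Thus
\[
|Y_{k-1}(\bg^A;W^A)|\le|Y_{k-1}(\bg^A;W)|.
\]
The last two inequalities show that \eqref{rec2} is not zero, and the claim is proved.

Now take $\|g\|<\theta$ and $g_\ell=zg$ for all $\ell$. Then $Y_N$ is the series $Z(zg;W)$ with $1/n!$ replaced by $\binom NnN^{-n}$. It converges to $Z(zg;W)$ locally uniformly in $z$. The limit is not zero at $z=0$, so by Hurwitz's theorem it is not zero at $z=1$.

(b) Fix $A$. Add to $\bbA$ a polymer $*$ of mass $\e{-a(A)}$, with $\zeta(*,*)=-1$ and $\zeta(*,A')=\zeta(A,A')$. Extend $W$ by ignoring $*$; it remains a Lee--Yang weight. The new partition functions are
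\[
Z(g;W)+g(*)\e{-a(A)}Z(g^A;W).
\]
By \eqref{old}, they do not vanish for $W=1$ and $\|g\|<1$. By (a) the same holds for $W$, and this is the second inequality. By (a) and \eqref{pin} we also have $|Z(g^A;W^A)|\le|Z(g^A;W)|$. Hence, for $0\le z\le1$,
\[
\Bigl|\frac{\dd}{\dd z}Z(zg;W)\Bigr|=\Bigl|\int\dd\mu(A)\,g(A)Z(zg^A;W^A)\Bigr|\le|Z(zg;W)|\int\dd|\mu|\e a.
\]
This gives the first inequality. Both extend to $\|g\|=1$ by continuity.
\end{proof}

The next lemma produces Lee--Yang weights. Each spin is written as a superposition of Gaussian variables with complex variances, as in \cite{BFS}. Operator norms were used to control the resulting determinants in \cite{MR}. The use of functions with positive real part is in the spirit of \cite{RS}. We write $\bbE_\sigma$ for the average over independent uniform signs, and $x\cdot y=\sum_ix_iy_i$.

\begin{lemma}\label{lem}
Let $J$ be a complex symmetric $n\times n$ matrix, and let $b_i\ge0$ satisfy $|\frac12s\cdot Js|\le\sum_ib_i|s_i|^2$ on $\bbC^n$. Let $V\subset\{1,\dots,n\}$, and let $|z_i|(1+4b_i)\e{b_i}<1$ for $i\in V$. For $s\in\bbC^n$ vanishing on $V$, set
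\[
F(s)=\sum_{S\subset V}\prod_{i\in S}z_i\;\bbE_\sigma\exp\bigl\{\tfrac12(s+\sigma1_S)\cdot J(s+\sigma1_S)\bigr\}.
\]
Then $F(0)\ne0$ and $|F(s)|\le\e{\sum_ib_i|s_i|^2}|F(0)|$.
\end{lemma}

\begin{proof}
We may increase the $b_i$ slightly, so we assume them positive. Let $M_{ij}=J_{ij}/(2\sqrt{b_ib_j})$ and $x_i=\sqrt{2b_i}\,s_i$. By polarization, $M$ has Euclidean operator norm at most $1$.

{\it Gaussian representation.} Let $G(y)=\exp\{\frac12(x+y)\cdot M(x+y)\}$ for $y\in\bbC^V$. We identify $t\in\bbD^V$ with a diagonal matrix that vanishes outside $V$. For small positive $t_i$ and independent standard Gaussians $\xi_i$, the expectation of $G\bigl((\sqrt{t_i}\xi_i)_i\bigr)$ is
\[
D_x(t)=\det(1-tM)^{-1/2}\exp\bigl\{\tfrac12x\cdot M(1-tM)^{-1}x\bigr\}.
\]
This function is holomorphic and has no zero on $\bbD^V$. Let $w=(1-tM)^{-1}x$, so that $w=x+tMw$. Then $|Mw|^2\le|w|^2\le|x|^2+|1_VMw|^2$. It follows that $|1_{V^c}Mw|\le|x|$, and
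\begin{equation}\label{Dx}
|D_x(t)|\le\e{|x|^2/2}|D_0(t)|.
\end{equation}

For functions that are holomorphic in $t_i\in\bbD$, define
\[
L_i\sum_kf_kt_i^k=\sum_kf_k\frac{(2b_i)^k}{(2k-1)!!},\qquad T_if=f|_{t_i=0}+z_iL_if.
\]
These functionals are contour integrals over a small circle. So they preserve holomorphy in the other variables, and they commute with taking Taylor coefficients in those variables. The coefficient of $\prod_it_i^{k_i}$ in $D_x$ is $\prod_i(2k_i-1)!!$ times the coefficient of $\prod_iy_i^{2k_i}$ in $G$. Consequently
\begin{equation}\label{FT}
F(s)=\Bigl(\prod_{i\in V}T_i\Bigr)D_x.
\end{equation}

{\it One variable.} We drop the index $i$. Write $(1-t)^{-1/2}=\sum_k\alpha_kt^k$, with $\alpha_k=(2k-1)!!/(2^kk!)$. Since $(1+t)(1-t)^{-3/2}=\sum_k(1+4k)\alpha_kt^k$, we have
\begin{equation}\label{gamma}
L\Bigl[(1-t)^{-1/2}\,\frac{1+t}{1-t}\Bigr]=\sum_k(1+4k)\frac{b^k}{k!}=(1+4b)\e b.
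\end{equation}
Suppose that $D=\sum_kd_kt^k$ has no zero in $\bbD$ and that $|d_k|\le\alpha_k|d_0|$. Let $E$ be holomorphic with $|E|\le|D|$, and let $u\in\bbD$. The function $p=1+uE/D$ has positive real part. By Carath\'eodory's inequality its coefficients satisfy $|p_k|\le2|p_0|$. The coefficients of $Dp$ are therefore bounded by $|d_0p_0|$ times those of the function inside the brackets in \eqref{gamma}. This gives $|zL(Dp)|<|d_0p_0|$, that is, $TD+uTE\neq0$. Since $u\in\bbD$ is arbitrary,
\begin{equation}\label{contr}
TD\ne0,\qquad|TE|\le|TD|.
\end{equation}

{\it Iteration.} Let $[t_i^k]D$ denote the coefficient of $t_i^k$ in $D$, as a function of the other variables. Call a holomorphic function $D$ on a unit polydisc {\it regular} if it has no zero and if $|[t_i^k]D|\le\alpha_k|[t_i^0]D|$ everywhere, for all $i$ and $k$. The determinant $\det(1-tM)$ is affine in $t_i$ and has no zero. It is thus proportional to $1-vt_i$ with $|v|\le1$, and $D_0$ is regular.

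Let $D$ be regular. By \eqref{contr}, $T_jD$ has no zero, and $|E|\le|D|$ implies $|T_jE|\le|T_jD|$. For $i\ne j$, apply this to the regular function $[t_i^0]D$ and to $E=\alpha_k^{-1}[t_i^k]D$. It shows that $T_jD$ is regular. We can therefore apply all the $T_j$ in turn, and the lemma follows from \eqref{Dx} and \eqref{FT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmneutral}]
Given signs $\sigma_i$, replace $A_i$ by $\bar A_i$ in \eqref{Xi} whenever $\sigma_i=-1$. The only effect is to change $J_{ij}$ into $\sigma_i\sigma_jJ_{ij}$. Hence $\Xi(z)$ is the function $Z(z;W)$ of the measure $\gamma\mu$, with
\begin{equation}\label{W}
W(A_1,\dots,A_n)=\prod_i\gamma(A_i)^{-1}\;\bbE_\sigma\exp\Bigl\{\frac12\sum_{i,j}\sigma_i\sigma_jJ_{ij}\Bigr\}.
\end{equation}
This is a Lee--Yang weight by Lemma \ref{lem}. By Theorem \ref{thmLY}, the entire function $\Xi$ has no zero in $\bbD$. In case (b) it has none in the closed disc, and so none in a slightly larger disc.

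The integrand in \eqref{Xi} is at most $\e{\sum_ib(A_i)}$ in absolute value. By M\"obius inversion, $\varphi$ is a finite combination of products of such integrands over the blocks of a partition. So $\varphi$ is integrable, and the $c_n$ are the Taylor coefficients of $\log\Xi$. Finally, ${\rm Re}\log\Xi\le\int\dd|\mu|\e b$ on $\bbD$, and Carath\'eodory's inequality gives the bound on $c_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmstable}]
We group the polymers into clusters that interact through a hard core. Call two polymers {\it close} if $K(A,A')\ne0$. Let $\chi$ be $0$ on close pairs and $1$ elsewhere. Let $f=1+\zeta-\chi$ and $\eta=\hat\zeta-(1-\chi)$. For a sequence $X=(A_1,\dots,A_n)$ with $n\ge1$, set
\[
\Phi(X)=\sum_{G\in\caC_n}\prod_{ij\in G}f_{ij}\prod_{ij\notin G}\chi_{ij},\qquad b(X)=\frac12\sum_{i,j}K_{ij}.
\]
We first show that
\begin{equation}\label{tree}
|\Phi(X)|\e{b(X)}\le\e{\sum_iB(A_i)}\sum_T\prod_{ij\in T}\eta_{ij},
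\end{equation}
where $T$ runs over the trees on $\{1,\dots,n\}$. The argument is that of \cite{PY,U2}. Given an order on the pairs, let $E(T)$ consist of the pairs $ij\notin T$ that come after every edge of the path from $i$ to $j$ in $T$. The sets $\{G:T\subset G\subset T\cup E(T)\}$ partition $\caC_n$. Hence
\[
\Phi(X)=\sum_T\prod_{ij\in T}f_{ij}\prod_{ij\in E(T)}(1+\zeta_{ij})\prod_{ij\notin T\cup E(T)}\chi_{ij}.
\]
We put the close pairs first, then the other pairs with $|1+\zeta|>1$, and then the rest. Removing from $T$ its edges of the third class leaves a forest.

Consider a pair inside a component of this forest. If it is in $T$, its factor has modulus $\eta|1+\zeta|$. Otherwise the modulus is at most $|1+\zeta|$, because such a pair belongs to $E(T)$ when it is of the third class. Consider now a pair that joins two components. If it is in $T$, its factor has modulus $\eta$. Otherwise the modulus is at most $1$, because the pair can belong to $E(T)$ only if it is of the third class; and the factor is $0$ if the pair is close. So $K$ vanishes between components in every nonzero term. Applying the second bound in \eqref{stab} to each component gives \eqref{tree}.

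Fix $|z|\le1$, and take the sequences $X$ as new polymers, with measure $\dd\nu=\frac{z^n}{n!}\Phi\,\dd\mu^{\otimes n}$. The involution acts on all entries at once, and it preserves $\nu$. Let $\zeta(X,X')$ be $-1$ if some entry of $X$ is close to some entry of $X'$, and $0$ otherwise. This is unchanged when $X$ is replaced by $\bar X$. Let $J(X,X')$ be the sum of $J(A,A')$ over the entries $A$ of $X$ and $A'$ of $X'$. The first bound in \eqref{stab} gives \eqref{form} with the function $b(X)$. Expanding $\prod_{i<j}(\chi_{ij}+f_{ij})$ and collecting connected components, we see that $\Xi(z)$ is the partition function \eqref{Xi} of the new gas at activity $1$. The rearrangement is justified by \eqref{sumX} below, with $F=1$.

It remains to check \eqref{KPnew}. Let
\[
a_1(A)=\int(1-\chi(A,\cdot))\e a\dd\hat\mu,\qquad a_2(A)=\int\eta(A,\cdot)\e a\dd\hat\mu,
\]
so that $a_1+a_2\le a$. Define
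\[
\tau_h(A_1)=\sum_{n\ge1}\frac1{(n-1)!}\int\prod_{i=2}^n\e{a_1(A_i)}\dd\hat\mu(A_i)\sum_T\prod_{ij\in T}\eta_{ij},
\]
where $T$ has height at most $h$ from the root $1$. Then $\tau_0=1$ and $\tau_{h+1}(A)=\exp\int\eta(A,\cdot)\e{a_1}\tau_h\,\dd\hat\mu$. By induction $\tau_h\le\e{a_2}$ for all $h$. Since $K$ is positive semidefinite,
\[
1+4b(X)\le1+\Bigl(\sum_i\sqrt{2K_{ii}}\Bigr)^2\le\prod_i\bigl(1+\sqrt{2K_{ii}}\bigr)^2.
\]
Put $a_1(X)=\sum_ia_1(A_i)$. With \eqref{tree} we obtain, for every function $F\ge0$ on $\bbA$,
\begin{equation}\label{sumX}
\int\dd|\nu|(X)\,(1+4b(X))\e{b(X)+a_1(X)}\sum_iF(A_i)\le\int F\e a\dd\hat\mu.
\end{equation}
The choice $F=\sum_{A\in X'}(1-\chi(A,\cdot))$ gives \eqref{KPnew} at $X'$, with the function $a_1$. The choice $F=1$ gives the integrability condition. So $\Xi(z)\ne0$ for $|z|\le1$. The claims about $c_n$ follow as in the previous proof, since the integrand in \eqref{Xi} is now bounded by $\e{\sum_iB(A_i)}$.
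\end{proof}

\section{Correlation functions}\label{seccorr}

For $|z|\le1$, let
\[
\rho(A_1,\dots,A_m)=\frac1{\Xi(z)}\sum_{n\ge m}\frac{z^{n-m}}{(n-m)!}\int\prod_{i=m+1}^n\dd\mu(A_i)\prod_{1\le i<j\le n}(1+\zeta_{ij})\,\e{\frac12\sum_{i,j=1}^nJ_{ij}},
\]
and let $\rho^{\rm t}(A,A')=\rho(A,A')-\rho(A)\rho(A')$. The function $\rho^{\rm t}$ inherits the long range of $J$, but its even part is integrable.

\begin{theorem}[Correlation functions]
Under the assumptions of Theorem \ref{thmneutral}(b),
\begin{equation}\label{ruelle}
|\rho(A_1,\dots,A_m)|\le\prod_{i<j}|1+\zeta_{ij}|\prod_{i=1}^m\e{a(A_i)+b(A_i)}.
\end{equation}
If $|z|<1$, then also
\[
\int\dd|\mu|(A')\,\bigl|\rho^{\rm t}(A,A')+\rho^{\rm t}(A,\bar A')\bigr|\le\frac{2\e{a(A)+b(A)}}{1-|z|}.
\]
\end{theorem}

\begin{proof}
We may assume that $(A_1,\dots,A_m)$ is admissible and, by continuity, that $|z|<1$. We work with the measure $\gamma\mu$. Let $h=\prod_{i\le m}(1+\zeta(A_i,\cdot))$. Define $W'$ as in \eqref{W}, but with $A_1,\dots,A_m$ added in the exponent with signs $+1$. Averaging over signs as before gives
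\[
\rho(A_1,\dots,A_m)=\prod_{i<j\le m}(1+\zeta_{ij})\,\frac{Z(zh;W')}{Z(z;W)}.
\]
By Lemma \ref{lem}, $\bigl(W+t\e{-\sum_ib(A_i)}W'\bigr)\prod_i1_{A_i}$ is a Lee--Yang weight for every $t\in\bbD$. Theorem \ref{thmLY}(a) then gives $|Z(zh;W')|\le\e{\sum_ib(A_i)}|Z(zh;W)|$. Applying Theorem \ref{thmLY}(b) $m$ times, we get \eqref{ruelle}.

Let $\|g\|\le1$ and $\tilde g(A')=\frac12(g(A')+g(\bar A'))$. The measure $(z+u\tilde g)\mu$ satisfies our assumptions for $|u|\le1-|z|$, so its function $\rho(A)$ at activity $1$ obeys \eqref{ruelle}. The derivative of this function at $u=0$ is
\[
\frac12\int\dd\mu(A')\,g(A')\bigl(\rho^{\rm t}(A,A')+\rho^{\rm t}(A,\bar A')\bigr).
\]
We apply Cauchy's estimate and take the supremum over $g$.
\end{proof}

\section{Optimality}\label{secopt}

Let $V$ be a finite set, and let $\bbA=V\times\{\pm1\}$ with at most one polymer per site and no other short-range interaction. For a symmetric matrix $J$ and activities $z\in\bbC^V$, the partition function is
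\begin{equation}\label{lattice}
\Xi(z)=\sum_{q\in\{0,\pm1\}^V}\prod_i(z_i/2)^{q_i^2}\,\e{\frac12q\cdot Jq}.
\end{equation}
If $J$ has operator norm at most $2b$, Theorem \ref{thmneutral}(a) shows that $\Xi(z)\ne0$ when $|z_i|(1+4b)\e b<1$ for all $i$.

\begin{theorem}[Converse statements]\label{thmconv}\hfill
\begin{itemize}
\item[(a)] For every $b>0$ and $r>\e{-b}/(1+4b)$, there is a real matrix $J$ of norm $2b$ such that $\Xi$ vanishes at a constant activity of modulus less than $r$.
\item[(b)] Let $J$ be real with zero diagonal. If $\Xi(z)\ne0$ whenever all $|z_i|<r$, then the spectrum of $J$ lies in $[-64\e{15/r^2},\,15/r^2]$.
\item[(c)] Let $J$ have zero diagonal. If the non-neutral function $\sum_{q\in\{0,1\}^V}\prod_iz_i^{q_i}\e{\frac12q\cdot Jq}$ has no zero with all $|z_i|<r$, then $\sum_j|\e{J_{ij}}-1|\le r^{-2}$ for all $i$.
\end{itemize}
\end{theorem}

Consider a real matrix $J$ with zero diagonal on a countable set. By (b), the partition functions \eqref{lattice} of the finite subsets have a common zero-free polydisc {\it if and only if} $J$ is bounded on $\ell^2$. By (c), summability cannot be avoided without neutrality. Part (c) uses inhomogeneous activities. We do not know whether a bounded operator norm is enough for a non-neutral gas that is translation invariant on a torus.

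\begin{proof}
(a) Let $|V|=N$ and $J_{ij}=2b(\delta_{ij}-2/N)$. This is $2b$ times a reflection. With $y=z\e b$, we have $\Xi=\bbE(1+y\cos\xi)^N$, where $\xi$ is a centered Gaussian variable of variance $4b/N$. For real $|y|<1$, Laplace's method gives
\[
\lim_{N\to\infty}\Xi^{1/N}=\max_{\xi\in\bbR}\,(1+y\cos\xi)\e{-\xi^2/8b}.
\]
The limit is $1+y$ for $y\ge0$. It is strictly larger than $1+y$ for $-1<y<-1/(1+4b)$, because the second derivative at $\xi=0$ is then positive. Suppose that no $\Xi$ has a zero in $|y|<r\e b$. The functions $\Xi^{1/N}$ are then holomorphic and uniformly bounded in this disc. By Vitali's theorem they converge to $1+y$ in the whole disc, which is a contradiction.

(b) and (c). We have $r\le1$, since the partition function is $1+z_i$ when the other activities vanish. It is affine in $z_i$, so it equals its value at $z_i=0$ times $1+z_iR_i$. Here $R_i$ is holomorphic in the other variables, $R_i(0)=1$, and $|R_i|\le1/r$. Cauchy's estimate gives $\sum_{j}|\partial_jR_i(0)|\le r^{-2}$. In case (c) we have $\partial_jR_i(0)=\e{J_{ij}}-1$, and we are done.

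In case (b) we get $\sum_j(\cosh J_{ij}-1)\le r^{-2}$. Let $H_{ij}=\sinh J_{ij}$. Then $|H_{ij}|\le2r^{-2}$. Since $|\sinh x-x|\le\cosh x-1$, the matrix $H-J$ has norm at most $r^{-2}$.

For the upper bound, take all $z_i=r/2$ and let $\langle\cdot\rangle$ be the Gibbs expectation. Let $p_i$ be the probability that $q_i=0$, and $p_{ij}$ the probability that $q_i=q_j=0$. Then $p_i=(1+z_iR_i)^{-1}\in[\frac23,1]$. As a function of the other activities, $p_i$ is bounded by $2$ on the polydisc. Since $p_{ij}-p_ip_j=-z_j\partial_jp_i$, Cauchy's estimate gives $\sum_{j\ne i}|p_{ij}-p_ip_j|\le2$.

Let $\psi_i=\frac2rq_i\e{-q_i(Jq)_i}$. Summing over $q_i,q_j=\pm1$, we find
\[
\langle\psi_i^2\rangle=\tfrac2rp_iR_i\le2r^{-2},\qquad\langle\psi_i\psi_j\rangle=-p_{ij}H_{ij}\quad(i\ne j).
\]
This matrix is positive semidefinite. Hence, for real $v$,
\[
\sum_{i,j}p_iv_i\,H_{ij}\,p_jv_j\le(2+4)r^{-2}\sum_iv_i^2.
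\]
It follows that $H\le\frac94\cdot6r^{-2}$, and that $J<\kappa$ with $\kappa=15r^{-2}$.

For the lower bound, let $\phi$ be a centered Gaussian vector with covariance $C=\kappa-J$. Then $\Xi(z)=\bbE\prod_i(1+z_i\e{\kappa/2}\cos\phi_i)$. Take all $z_i=-\varepsilon\e{-\kappa/2}$, with $\varepsilon=\frac1{16}\e{-\kappa/2}$. The integrand is positive. It defines a probability density proportional to $\e{-S}$, where
\[
S(\phi)=\tfrac12\phi\cdot C^{-1}\phi-\sum_i\log(1-\varepsilon\cos\phi_i).
\]
Let $\langle\cdot\rangle$ now refer to this density. Integration by parts gives $\langle\partial_i\partial_jS\rangle=\langle\partial_iS\,\partial_jS\rangle$, which is positive semidefinite. Therefore $C^{-1}\ge\min_i\lambda_i$, where
\[
\lambda_i=\Bigl\langle\frac{\varepsilon\cos\phi_i}{1-\varepsilon\cos\phi_i}-\frac{\varepsilon^2\sin^2\phi_i}{(1-\varepsilon\cos\phi_i)^2}\Bigr\rangle\ge\varepsilon\e{-\kappa/2}\frac{R_i}{1+z_iR_i}-4\varepsilon^2.
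\]
We have $|z_j|\le r^2/4$ for all $j$, so $|R_i-1|\le\frac12$ by Schwarz's lemma. Also $0<1+z_iR_i\le1$. Thus $\lambda_i\ge\frac1{64}\e{-\kappa}$, and $J=\kappa-C\ge-64\e\kappa$.
\end{proof}

\section{Illustrations}\label{secill}

We revisit the three examples of \cite{U}, each with an additional interaction that need not be integrable.

\subsection{Classical interacting gas}\label{secclass}

Let $\bbA=\Lambda\times S^{p-1}$, with $\Lambda\subset\bbR^d$ bounded. The involution is $(x,\omega)\mapsto(x,-\omega)$. The pair potential is $v+w$. We assume that $v$ is real, bounded below, and invariant under the reversal of both spins. For some $c,\delta>0$, it satisfies $v\ge c|x-x'|^{-d-\delta}$ at small distances and $|v|\le c^{-1}|x-x'|^{-d-\delta}$ at large distances. The long-range part is $w=\omega\cdot U(x-x')\omega'$, with $U(-x)=U(x)^{\rm T}$ and
\[
U(x)=\int\e{{\rm i}k\cdot x}\hat U(k)\,\dd k,\qquad\|\hat U(k)\|\le{\rm const}\,(1+|k|)^{-d-1}.
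\]
No continuity of $\hat U$ is required. This covers dipolar tails, and also oscillating tails such as $\cos(2k_{\rm F}|x|)/|x|^3$ in three dimensions.

Let $P$ be a large multiple of $(h*h)(x)\int\e{{\rm i}k\cdot x}(1+|k|)^{-d-1}\dd k$, with $h$ an even bump function. Then $P$ is bounded and has compact support, and $\hat P\ge\|\hat U\|$. We take $1+\zeta=\e{-\beta v}$, $J=-\beta w$, and $K=\beta\,\omega\cdot\omega'P(x-x')$. The bounded self-energy in \eqref{Xi} is compensated in $\mu$.

The first bound in \eqref{stab} follows from the Cauchy--Schwarz inequality in Fourier space. The second holds with a constant $B$, since $\beta v-K$ satisfies the same conditions as $v$ and is therefore stable (\cite{Rue}, Section 3.2). The integral of $\hat\zeta$ is bounded uniformly in $\Lambda$. By Theorem \ref{thmstable}, the Mayer series converges in a disc that does not depend on $\Lambda$, at every temperature. Every limit point of the finite-volume pressures is analytic in this disc.

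\subsection{Polymer models}

Let the polymers be pairs $(A,\sigma)$, where $A$ is a connected subset of a finite set $\Lambda\subset\bbZ^d$ and $\sigma=\pm1$. They have weight $\frac12w(A)$, and they may not intersect. Each set $A$ carries a charge distribution $q_A$, supported in $A$, with $|q_A|\le1$. For any bounded complex symmetric matrix $Q$ on $\ell^2(\bbZ^d)$, let $J=\sigma\sigma'\,q_A\cdot Qq_{A'}$.

Disjoint polymers have orthogonal charge distributions. So \eqref{form} holds with $b=\frac12\|Q\||A|$, and $\gamma\le\e{5b}$. Let $\eta_0$ be such that \eqref{KP} holds for the weights $\e{-\eta_0|A|}$; an explicit value is given in \cite{U}. Then Theorem \ref{thmneutral} applies whenever
\[
|w(A)|\le\exp\bigl\{-(\eta_0+\tfrac52\|Q\|)|A|\bigr\}.
\]

\subsection{Quantum interacting gas}

Consider bosonic or fermionic hard spheres of two species $\sigma=\pm1$, with equal masses and fugacities, and with a bounded potential $\sigma\sigma'U(x-x')$. Set $U(0)=0$, and assume that
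\[
\Bigl|\frac12\sum_{i,j}U(x_i-x_j)s_is_j\Bigr|\le\kappa\sum_i|s_i|^2
\]
for all configurations of hard spheres. This holds for the scalar potentials of Section \ref{secclass}, because $P$ has compact support.

In the Feynman--Kac representation \cite{Gin,U}, a polymer consists of a sign $\sigma$ and a closed path $\omega$ of duration $\ell\beta$ that respects its own hard core. Its measure contains the factor $z^\ell$. The function $\zeta$ describes the hard core between paths, and
\[
J=-\sigma\sigma'\sum_{m=0}^{\ell-1}\sum_{n=0}^{\ell'-1}\int_0^\beta U\bigl(\omega(m\beta+t)-\omega'(n\beta+t)\bigr)\dd t.
\]
Using the assumption at each time $t$, we get \eqref{form} with $b=\beta\kappa\ell$. Thus $\gamma\le\bigl((1+4\beta\kappa)\e{\beta\kappa}\bigr)^\ell$. Suppose that the gas with $U=0$ satisfies \eqref{KP} at fugacity $z_0$. Then the cluster expansion of the interacting gas converges for
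\[
|z|\le\frac{z_0\e{-\beta\kappa}}{1+4\beta\kappa}.
\]

\end{document}
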